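# A short proof of the Hamilton–Jacobi form of Parisi's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrat showed that the limit free energy of a mixed $p$-spin model, with Ising or spherical spins, is given by the Hopf–Lax solution of a Hamilton–Jacobi equation in Wasserstein space. He deduced this from the Parisi formula. We prove it directly, with one finite-dimensional argument for both bounds, both kinds of spins, and even and odd interactions. The main step is an integration by parts showing that the conditional mean overlaps at two consecutive levels of the Parisi recursion are almost uncorrelated. They are also close to each other, so they concentrate. Beyond calculus and basic probability, we use only Prékopa's theorem on marginals of log-concave functions.

## 1. Introduction

### 1.1. The theorem

Let $\xi(r)=\sum_{j\ge2}\beta_jr^j$ be a polynomial with $\beta_j\ge0$ and $\xi(1)=1$. Let $P_N$ be the uniform probability measure on $\{-1,1\}^N$ for every $N$, or on the sphere $\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$ for every $N$. Write $\gamma$ for the standard Gaussian measure in any dimension. We realize the Hamiltonian as
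$$H_N(\sigma)=g\cdot\varphi(\sigma),\qquad g\sim\gamma,\qquad \varphi(\sigma)=\big(\beta_j^{1/2}N^{(1-j)/2}\sigma^{\otimes j}\big)_j .$$
Its covariance is $\varphi(\sigma)\cdot\varphi(\tau)=N\xi(\sigma\cdot\tau/N)$.

Let $\mu=\sum_{\ell=1}^kw_\ell\delta_{q_\ell}$ be a probability measure, with $w_\ell>0$ and $0=q_0\le q_1\le\dots\le q_k$. Put $\zeta_\ell=w_1+\dots+w_\ell$ and $a_\ell=\sqrt{2(q_\ell-q_{\ell-1})}$. The enriched free energy $F_N$ is defined by the Parisi recursion
$$
\begin{aligned}
\Phi_k(g,x)&=\log\int \exp\big(\sqrt{2t}\,g\cdot\varphi(\sigma)+x\cdot\sigma\big)\,P_N(d\sigma),\\
\Phi_\ell(g,x)&=\frac1{\zeta_\ell}\log\int \exp\big(\zeta_\ell\,\Phi_{\ell+1}(g,x+a_{\ell+1}z)\big)\,\gamma(dz)\qquad(1\le \ell<k),\\
F_N(t,\mu)&=t+q_k-\frac1N\iint\Phi_1(g,a_1z)\,\gamma(dg)\,\gamma(dz).
\end{aligned}\tag{1}
$$
If $q_{\ell+1}=q_\ell$, then $\Phi_\ell=\Phi_{\ell+1}$. So $F_N$ does not depend on how $\mu$ is written. This is the quantity $\bar F_N$ of [M1], where it is written with a Poisson–Dirichlet cascade. The appendix recalls why the two definitions agree.

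We identify a measure with its quantile function. Let $\mathcal Q$ be the cone of nondecreasing integrable functions $q:(0,1)\to\mathbb R_+$. We write $\langle h\rangle=\int_0^1h$, and $\|h\|=\langle|h|\rangle$. We show in (9) that $F_N(t,\cdot)$ is $1$-Lipschitz for this norm, so it extends to $\mathcal Q$. Set
$$\psi(q)=\lim_{N\to\infty}F_N(0,q),\qquad \xi^*(s)=\sup_{r\ge0}\big(rs-\xi(r)\big),\qquad \mathcal Q_*=\{q\in\mathcal Q:\langle\xi^*(q)\rangle<\infty\}.$$
Since $\xi^*(s)\ge s-1$, the set $\mathcal Q_*$ corresponds exactly to the space $\mathcal P_*(\mathbb R_+)$ of [M1]. As in [M1], the solution of
$$\partial_tf-\int\xi(\partial_\mu f)\,d\mu=0,\qquad f(0,\cdot)=\psi,$$
is defined for $t>0$ by the Hopf–Lax formula
$$f(t,q)=\sup_{q'\in\mathcal Q_*}\Big\{\psi(q')-t\Big\langle\xi^*\Big(\frac{q'-q}{t}\Big)\Big\rangle\Big\}.$$

**Theorem 1.** *The limit $\psi$ exists, and $F_N(t,q)\to f(t,q)$ for every $t\ge0$ and $q\in\mathcal Q_*$. In particular,*
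$$\lim_{N\to\infty}-\frac1N\,\mathbb E\log\int\exp\big(\sqrt{2t}\,H_N(\sigma)-Nt\big)\,P_N(d\sigma)=f(t,\delta_0).$$

The last display is Theorem 1.1 of [M1]. We compute $\psi$ in Section 5.

### 1.2. Earlier proofs

The proof in [M1] rewrites the Parisi formula, which it quotes. A self-contained proof must therefore prove that formula too.

Classically, one bound comes from Guerra's interpolation [G], supplemented for odd interactions by Talagrand's positivity principle [T3]. Talagrand proved the other bound for even $\xi$ [T1, T2]. Panchenko [P2] and W.-K. Chen [C] proved it for general $\xi$, for Ising and spherical spins respectively. They used the cavity scheme of [ASS], the Ghirlanda–Guerra identities [GG], and ultrametricity [P1]. Huang and Sellke [HS] gave a constructive proof of this second bound on the sphere. For the enriched free energy at general $q$, see [MP] for product measures and [CM] for spheres.

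The simplest approach known to us is recent. Aronow and Lopatto [AL] obtained a quantitative Parisi formula for the Sherrington–Kirkpatrick model. They observed that the Gaussian data have a log-concave law conditionally on a sampled configuration, and that symmetry removes the conditioning.

Boursier and Mourrat [BoM] and H.-B. Chen, Ho and Issa [CHI] used this observation to derive an approximate Hamilton–Jacobi equation with a uniformly small error. Their theorems cover non-convex models with independent spins, and their proofs avoid ultrametricity. They work with a continuum of levels. They solve a high-dimensional Parisi PDE, construct the associated diffusion, and control the overlap along it by stochastic calculus and the Brascamp–Lieb inequality. They then identify the limit as a viscosity solution on an infinite-dimensional cone.

### 1.3. What is new

Our contribution is the proof. We keep the observation of [AL] on log-concavity and symmetry, but use it only to bound the variance of a *linear* function $Y_\ell$ of the Gaussian variables in (1).

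The new step is Lemma 4. If $R_\ell$ is the overlap at level $\ell$ and $p_\ell$ is its mean, then
$$\operatorname{Var}R_\ell\le3\,(p_{\ell+1}-p_\ell)+3\,w_\ell^{-2}\operatorname{Var}Y_\ell .$$
This holds for every $N$ and follows from one integration-by-parts identity, applied to two test functions. The first term telescopes over $\ell$. The identity is a finite-volume relative of the Ghirlanda–Guerra identities. A bound of order $1/k$ on the average variance was obtained in [M2] from ultrametricity, after a perturbation of the Hamiltonian.

Lemma 4 lets us work throughout with the finite recursion (1). We need no Parisi PDE, diffusion or stochastic calculus. The two bounds then follow from the chain rule along two paths in $\mathbb R^k$, without viscosity solutions. One path is Guerra's interpolation, and the other is an adaptive interpolation in the sense of Barbier and Macris [BaM]. We also use no perturbation, cavity computation, ultrametricity or positivity principle.

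The cube and the sphere are treated together. Until the computation of $\psi$, we use only the following property:

> **(H)** $P_N$ is supported on $\{|\sigma|^2=N\}$, and the orthogonal maps preserving $P_N$ act transitively on its support.

For the cube use sign changes, and for the sphere use the full orthogonal group. We do not claim to improve the known error bounds.

The one theorem we quote is the following.

**Prékopa's theorem** [Pr]. *If $h(\lambda,y)$ is log-concave on $\mathbb R\times\mathbb R^n$, then $\lambda\mapsto\int h(\lambda,y)\,dy$ is log-concave.*

## 2. The tilted law and an integration by parts

Fix $N$, $t\ge0$, the weights $w_\ell$, and $0<q_1<\dots<q_k$. Let $\omega=(g,z_1,\dots,z_k)$ with $z_\ell\in\mathbb R^N$, and set
$$x_\ell=a_1z_1+\dots+a_\ell z_\ell,\qquad X_\ell=\Phi_\ell(g,x_\ell)\quad(\ell\le k),\qquad X_{k+1}=\sqrt{2t}\,g\cdot\varphi(\sigma)+x_k\cdot\sigma .$$
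By (1), $\exp(\zeta_\ell(X_{\ell+1}-X_\ell))$ is a probability density. For $\ell<k$ it is a density in $z_{\ell+1}$ with respect to $\gamma$. For $\ell=k$ it is a density in $\sigma$ with respect to $P_N$.

Sample $(g,z_1)$ from $\gamma$. Then sample $z_2,\dots,z_k,\sigma$ successively with these densities. This is the usual tilted law of [G, T3]. From now on, $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to it, and $\mathcal F_\ell$ is the $\sigma$-field generated by $g,z_1,\dots,z_\ell$.

Multiplying the densities shows that the law of $(\omega,\sigma)$ is proportional to $e^{-V}\,d\omega\,P_N(d\sigma)$, where
$$V=\tfrac12|\omega|^2-X_{k+1}+\sum_{\ell=1}^kw_\ell X_\ell .\tag{2}$$

Since $\sigma$ and $\varphi(\sigma)$ are bounded, each $\Phi_\ell$ is Lipschitz. The density of $z_{\ell+1}$ is therefore at most $Ce^{C|z_{\ell+1}|}$, locally uniformly in the parameters. This justifies the differentiations under the integral and the integrations by parts below. It also shows that $F_N$ is continuous on $\{t\ge0,\ 0\le q_1\le\dots\le q_k\}$.

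Differentiating the recursion in any parameter of $X_{k+1}$, at fixed $(\omega,\sigma)$, gives $\partial X_\ell=\mathbb E[\partial X_{\ell+1}\mid\mathcal F_\ell]$. The law of $(g,z_1)$ does not depend on the parameters, so
$$\partial\,\mathbb EX_1=\mathbb E\,\partial X_{k+1}.\tag{3}$$

**Lemma 2.** *Let $\Theta=(\sqrt{2t}\,\varphi(\sigma),\sigma)$, and let $\nabla$ be the gradient in $(g,x)$. Then*
$$\nabla\Phi_\ell(g,x_\ell)=\mathbb E[\Theta\mid\mathcal F_\ell],\qquad \nabla^2\Phi_\ell(g,x_\ell)\succeq\zeta_\ell\operatorname{Cov}(\Theta\mid\mathcal F_\ell).$$
*In particular $\Phi_\ell$ is jointly convex in $(g,x)$. Its Hessian is bounded.*

*Proof.* For $\ell=k$ both relations are equalities. For $\ell<k$, differentiating (1) gives
$$\nabla\Phi_\ell=\mathbb E[\nabla\Phi_{\ell+1}\mid\mathcal F_\ell],\qquad \nabla^2\Phi_\ell=\mathbb E[\nabla^2\Phi_{\ell+1}\mid\mathcal F_\ell]+\zeta_\ell\operatorname{Cov}(\nabla\Phi_{\ell+1}\mid\mathcal F_\ell).$$
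Conclude by downward induction, using $\zeta_{\ell+1}\ge\zeta_\ell$ and the law of total covariance. ∎

Given $(\omega,\sigma)$, draw a new configuration $\sigma^\ell$ from the conditional law of $\sigma$ given $\mathcal F_\ell$. Define
$$m_\ell=\mathbb E[\sigma\mid\mathcal F_\ell]=\nabla_x\Phi_\ell(g,x_\ell),\qquad R_\ell=\frac{\sigma\cdot\sigma^\ell}N,\qquad u_\ell=\mathbb E[R_\ell\mid\omega,\sigma]=\frac{\sigma\cdot m_\ell}N,$$
and let $p_\ell=\mathbb ER_\ell=\mathbb Eu_\ell=\mathbb E|m_\ell|^2/N$. The sequence $(m_\ell)$ is a martingale and $|\sigma|^2=N$. Hence
$$0\le p_1\le\dots\le p_k\le1,\qquad \mathbb E(u_{\ell+1}-u_\ell)^2\le\frac1N\mathbb E|m_{\ell+1}-m_\ell|^2=p_{\ell+1}-p_\ell .\tag{4}$$

Next let $Y_\ell=\partial_{q_\ell}(q_k-X_{k+1}/N)$. Explicitly,
$$Y_\ell=\frac\sigma N\cdot\Big(\frac{z_{\ell+1}}{a_{\ell+1}}-\frac{z_\ell}{a_\ell}\Big)\quad(\ell<k),\qquad Y_k=1-\frac{\sigma\cdot z_k}{Na_k}.\tag{5}$$

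Finally, let $D_\ell$ be the derivative in the direction that moves $x_\ell$ by $\sigma$ and fixes $g$, $\sigma$ and every other $x_j$. In the variables $\omega$, it moves $z_\ell$ by $\sigma/a_\ell$ and, if $\ell<k$, moves $z_{\ell+1}$ by $-\sigma/a_{\ell+1}$.

**Lemma 3.** *Let $h(\omega,\sigma)$ be bounded and $C^1$ in $\omega$, with bounded gradient. Then*
$$\mathbb E\big[(w_\ell u_\ell-Y_\ell)\,h\big]=\frac1N\,\mathbb E[D_\ell h].\tag{6}$$
*Moreover,*
$$\partial_{q_\ell}F_N=w_\ell\,p_\ell,\tag{7}$$
$$\partial_tF_N=\sum_{\ell=1}^kw_\ell\,\mathbb E\,\xi(R_\ell)\qquad(t>0).\tag{8}$$

*Proof.* Let $D$ be a derivative in $\omega$ along a direction that depends only on $\sigma$. Integration by parts against $e^{-V}d\omega$ gives $\mathbb E[h\,DV]=\mathbb E[Dh]$.

We have $D_\ell(\frac12|\omega|^2-X_{k+1})=-NY_\ell$ and $D_\ell X_\ell=Nu_\ell$, while $D_\ell X_j=0$ for the other $j\le k$. So $D_\ell V=N(w_\ell u_\ell-Y_\ell)$, which proves (6).

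By (3), $\partial_{q_\ell}F_N=\mathbb EY_\ell$. Taking $h=1$ in (6) gives (7).

Now let $D$ move $g$ by $\varphi(\sigma)$. By Lemma 2 and $|\varphi(\sigma)|^2=N$,
$$0=\mathbb E\,DV=\mathbb E[g\cdot\varphi(\sigma)]-\sqrt{2t}\,N+\sqrt{2t}\,N\sum_\ell w_\ell\,\mathbb E\,\xi(R_\ell).$$
By (3), $\partial_tF_N=1-\mathbb E[g\cdot\varphi(\sigma)]/(N\sqrt{2t})$. This proves (8). ∎

Any two finitely supported measures can be written with the same weights, by refining the steps of their quantile functions. Since $0\le p_\ell\le1$, (7) and continuity give
$$|F_N(t,q)-F_N(t,q')|\le\sum_\ell w_\ell|q_\ell-q'_\ell|=\|q-q'\|.\tag{9}$$
Thus $F_N(t,\cdot)$ extends to a $1$-Lipschitz function on $\mathcal Q$.

## 3. The overlaps concentrate

**Lemma 4.** *Let $\ell<k$ and $\eta=w_\ell^{-1}\sqrt{\operatorname{Var}Y_\ell}$. Then*
$$\operatorname{Var}R_\ell\le3\,(p_{\ell+1}-p_\ell+\eta^2).$$

*Proof.* First take $h=u_{\ell+1}-p_{\ell+1}$ in (6). This is a function of $(g,x_{\ell+1},\sigma)$ only, so $D_\ell h=0$. Therefore
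$$\operatorname{Cov}(u_\ell,u_{\ell+1})=w_\ell^{-1}\operatorname{Cov}(Y_\ell,u_{\ell+1})\le\eta\sqrt{\operatorname{Var}u_{\ell+1}}.$$
Using (4) and the inequality $2\eta s-s^2\le\eta^2$, we get
$$\operatorname{Var}u_\ell=\operatorname{Var}(u_{\ell+1}-u_\ell)+2\operatorname{Cov}(u_\ell,u_{\ell+1})-\operatorname{Var}u_{\ell+1}\le p_{\ell+1}-p_\ell+\eta^2.\tag{10}$$

Next take $h=u_\ell-p_\ell$. By Lemma 2 and $\zeta_\ell\ge w_\ell$,
$$\frac1ND_\ell h=\frac{\sigma\cdot(\nabla_x^2\Phi_\ell)\,\sigma}{N^2}\ge w_\ell\,\frac{\sigma\cdot\operatorname{Cov}(\sigma\mid\mathcal F_\ell)\,\sigma}{N^2}=w_\ell\operatorname{Var}(R_\ell\mid\omega,\sigma).$$
So (6) gives
$$\mathbb E\operatorname{Var}(R_\ell\mid\omega,\sigma)\le\operatorname{Var}u_\ell-w_\ell^{-1}\operatorname{Cov}(Y_\ell,u_\ell)\le\operatorname{Var}u_\ell+\eta\sqrt{\operatorname{Var}u_\ell}.$$
By the law of total variance, $\operatorname{Var}R_\ell\le2\operatorname{Var}u_\ell+\eta\sqrt{\operatorname{Var}u_\ell}$. Both $\operatorname{Var}u_\ell$ and $\eta^2$ are at most the right side of (10), and the lemma follows. ∎

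The next lemma is the only place where log-concavity and symmetry enter. The idea comes from [AL]; see also [BoM, CHI].

**Lemma 5.** *For $\ell<k$, we have $\operatorname{Var}Y_\ell\le N^{-1}(a_\ell^{-2}+a_{\ell+1}^{-2})$.*

*Proof.* Fix $\sigma$. By (2) and Lemma 2, $V=\frac12|\omega|^2+U(\omega)$ with $U$ convex, because $X_{k+1}$ is linear in $\omega$. By (5), $Y_\ell=c\cdot\omega$ for a vector $c$ with $|c|^2=N^{-1}(a_\ell^{-2}+a_{\ell+1}^{-2})$.

By Prékopa's theorem, the function
$$\lambda\mapsto\log\int e^{-|y|^2/2-U(y+\lambda c)}\,dy=\text{const}-\tfrac12\lambda^2|c|^2+\log\mathbb E\big[e^{\lambda Y_\ell}\mid\sigma\big]$$
is concave. Its second derivative at $0$ gives $\operatorname{Var}(Y_\ell\mid\sigma)\le|c|^2$. This is the linear case of the Brascamp–Lieb inequality [BL].

It remains to see that $\mathbb E[Y_\ell\mid\sigma]$ is constant. Let $O$ be an orthogonal map preserving $P_N$, and let $\tilde O=\bigoplus_jO^{\otimes j}$, so that $\varphi(O\sigma)=\tilde O\varphi(\sigma)$. By (1), $\Phi_j(\tilde Og,Ox)=\Phi_j(g,x)$ for every $j$. Hence $V$ and $Y_\ell$ are invariant under
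$$(g,z_1,\dots,z_k,\sigma)\mapsto(\tilde Og,Oz_1,\dots,Oz_k,O\sigma).$$
So $\mathbb E[Y_\ell\mid\sigma]=\int Y_\ell e^{-V}d\omega\big/\int e^{-V}d\omega$ takes the same value at $\sigma$ and at $O\sigma$. By (H), it is constant. ∎

Now take equal weights $w_\ell=1/k$. Identify $\mathcal Q_k=\{q\in\mathbb R^k:0\le q_1\le\dots\le q_k\}$ with the corresponding step functions in $\mathcal Q$, so that $\langle q\rangle=\frac1k\sum_\ell q_\ell$. Write $p(t,q)=(p_1,\dots,p_k)$. Let
$$\rho=(\ell/k^2)_{1\le\ell\le k},\qquad \varepsilon=2\xi''(1)\Big(\frac1k+\frac{k^4}N\Big).$$
The shift $\rho$ keeps the levels apart, and $\|\rho\|\le1/k$.

**Proposition 6.** *For $t>0$ and $q\in\rho+\mathcal Q_k$,*
$$\big|\partial_tF_N(t,q)-\langle\xi(p(t,q))\rangle\big|\le\varepsilon .$$

*Proof.* We have $a_\ell^2\ge2/k^2$ for every $\ell$. By Lemma 5, $\eta^2\le k^4/N$ in Lemma 4. Sum that lemma over $\ell<k$, and use $\operatorname{Var}R_k\le1$:
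$$\frac1k\sum_{\ell=1}^k\operatorname{Var}R_\ell\le\frac{3(p_k-p_1)+1}k+\frac{3k^4}N\le4\Big(\frac1k+\frac{k^4}N\Big).$$
Since $|\xi''|\le\xi''(1)$ on $[-1,1]$, Taylor's formula gives $|\mathbb E\,\xi(R_\ell)-\xi(p_\ell)|\le\frac12\xi''(1)\operatorname{Var}R_\ell$. Now use (8). ∎

From here on, $\xi$ is evaluated only on $\mathbb R_+$, where it is convex. This is why odd interactions need no separate treatment.

## 4. The Hopf–Lax formula

Let $K_k=\{v\in\mathcal Q_k:v_k\le\xi'(1)\}$. This set is compact and convex, and contains $0$.

**Proposition 7.** *Let $t>0$, $q\in\mathcal Q_k$ and $\delta=t\varepsilon+2/k$.*

*(a) For every $q'\in\mathcal Q_k$,*
$$F_N(t,q)\ge F_N(0,q')-t\big\langle\xi^*\big((q'-q)/t\big)\big\rangle-\delta .$$

*(b) For some $\bar v\in K_k$,*
$$F_N(t,q)\le F_N(0,q+t\bar v)-t\langle\xi^*(\bar v)\rangle+\delta .$$

*Proof.* Let $y:[0,t]\to\mathcal Q_k$ be a $C^1$ path with $y(t)=q$. Write $v(s)=-y'(s)$ and $p(s)=p(s,\rho+y(s))$. By (7) and Proposition 6, for $s\in(0,t)$,
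$$\Big|\frac d{ds}F_N(s,\rho+y(s))+\big\langle p(s)v(s)-\xi(p(s))\big\rangle\Big|\le\varepsilon .$$
Integrate in $s$, and remove $\rho$ at both endpoints using (9):
$$\Big|F_N(t,q)-F_N(0,y(0))+\int_0^t\big\langle pv-\xi(p)\big\rangle\,ds\Big|\le\delta .\tag{11}$$
Since $p\ge0$, we have $pv-\xi(p)\le\xi^*(v)$ in each coordinate. Equality holds when $v=\xi'(p)$, by convexity of $\xi$ on $\mathbb R_+$.

For (a), apply (11) to the straight line from $y(0)=q'$ to $y(t)=q$.

For (b), solve backward in time the ordinary differential equation
$$-y'(s)=\xi'\big(p(s,\rho+y(s))\big),\qquad y(t)=q.$$
The right side is continuous for $s\in[0,t]$ and $y$ in the open set $\operatorname{int}\mathcal Q_k-\rho$, which contains $\mathcal Q_k$. By (4), it takes values in $K_k$. So a local solution exists and stays in the compact set $q+tK_k\subset\mathcal Q_k$. It therefore extends to $[0,t]$.

Put $\bar v=t^{-1}\int_0^tv(s)\,ds\in K_k$. Then $y(0)=q+t\bar v$. By Jensen's inequality,
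$$\int_0^t\langle pv-\xi(p)\rangle\,ds=\int_0^t\langle\xi^*(v)\rangle\,ds\ge t\langle\xi^*(\bar v)\rangle .$$
Now (11) gives (b). ∎

**Proof of Theorem 1.** Section 5 shows that $F_N(0,\cdot)$ converges at every finitely supported measure. By (9), it converges on all of $\mathcal Q$, uniformly on compact sets, and its limit $\psi$ is $1$-Lipschitz. This settles the case $t=0$.

Let $t>0$ and $q\in\mathcal Q_*$. Let $\pi_k$ average a function over each interval $((\ell-1)/k,\ell/k)$. Then $\pi_kq\in\mathcal Q_k$ and $\|\pi_kq-q\|\to0$. In both bounds we let $N\to\infty$ first and then $k\to\infty$, so that $\delta\to0$.

*Lower bound.* Fix $q'\in\mathcal Q_*$ and apply (a) to $\pi_kq$ and $\pi_kq'$. By (9) and Jensen's inequality,
$$F_N(t,q)\ge F_N(0,q')-t\big\langle\xi^*\big((q'-q)/t\big)\big\rangle-\delta-\|q-\pi_kq\|-\|q'-\pi_kq'\|.$$
Take the limits and then the supremum over $q'$. This gives $\liminf_NF_N(t,q)\ge f(t,q)$.

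*Upper bound.* Apply (b) to $\pi_kq$. By (9),
$$F_N(t,q)\le\max_{v\in K_k}\big\{F_N(0,q+tv)-t\langle\xi^*(v)\rangle\big\}+\delta+2\|q-\pi_kq\|.$$
As $N\to\infty$, the maximum converges to $\max_{v\in K_k}\{\psi(q+tv)-t\langle\xi^*(v)\rangle\}$.

This is at most $f(t,q)$, because $q+tv\in\mathcal Q_*$. Indeed, $\xi(2r)\ge4\xi(r)$ on $\mathbb R_+$ gives $\xi^*(2s)\le4\xi^*(s)$, and convexity then gives $\xi^*(q+tv)\le2\xi^*(q)+2\xi^*(tv)$. Hence $\limsup_NF_N(t,q)\le f(t,q)$. ∎

## 5. The initial condition

In this section $t=0$, so $g$ plays no role.

**Ising spins.** Here $\Phi_k(x)=\sum_i\log\cosh x_i$, and each step of (1) preserves this sum over coordinates. Thus $F_N(0,\cdot)=F_1(0,\cdot)=\psi$.

**Spherical spins.** As in [T2], we compare the sphere with a Gaussian measure.

**Proposition 8.** *Let $\mu$ be supported in $[0,M]$, with $M>0$. Put $d_\mu(s)=2\int_s^M\mu([0,r])\,dr$ and*
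$$\Gamma_\mu(b)=\int_0^M\frac{ds}{b-d_\mu(s)}+\frac12(b-1-\log b)\qquad(b>d_\mu(0)).$$
*For spherical spins, $F_N(0,\mu)\to M-\inf\Gamma_\mu$.*

This is the formula in Proposition 3.1 of the preprint version of [M1], where it is printed with the opposite overall sign. The sign given here is the one consistent with $F_N\ge0$.

*Proof.* Suppose that $\mu$ and $\nu$ are supported in $[0,M]$ and that their quantile functions are at $L^1$ distance $\kappa$. Then $|d_\mu-d_\nu|\le2\kappa$, so $\Gamma_\nu(b+2\kappa)\le\Gamma_\mu(b)+\kappa$. Hence $\inf\Gamma_\mu$ is $1$-Lipschitz in $\mu$. By (9), we may therefore assume that $\mu$ has finitely many atoms $0<q_1<\dots<q_k=M$. We drop the subscript $\mu$.

Run the recursion with $\gamma$ in place of $P_N$, for each of the two terminal energies
$$\hat X_{k+1}=x_k\cdot\hat\sigma,\qquad X_{k+1}=x_k\cdot\sigma-\tfrac12(b-1)(|\sigma|^2-N),\qquad\text{where }\hat\sigma=\sqrt N\,\sigma/|\sigma|.$$
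Let $\mathbb E$ refer to the tilted law of the second recursion. Under $\gamma$, the vector $\hat\sigma$ is uniform on the sphere. So the first recursion is the spherical one, and $F_N(0,\mu)=M-\mathbb E\hat X_1/N$.

The second recursion consists of Gaussian integrals. Since $d(q_\ell)-d(q_{\ell+1})=\zeta_\ell a_{\ell+1}^2$, downward induction gives
$$X_\ell=\frac{|x_\ell|^2}{2(b-d(q_\ell))}+N\int_{q_\ell}^M\frac{ds}{b-d(s)}+\frac N2(b-1-\log b).$$
The function $d$ is constant on $[0,q_1]$, so $\mathbb EX_1=N\Gamma(b)$.

Because $q_1>0$, $\Gamma$ tends to infinity at both ends of its domain. Fix a minimizer $b$. It suffices to prove that $|\mathbb E\hat X_1-\mathbb EX_1|\le C\sqrt N$, with $C$ independent of $N$.

*Upper bound on $\hat X_1$.* The average of $e^{x\cdot\sigma}$ over a centered sphere equals that of $\cosh(x\cdot\sigma)$, so it is nondecreasing in the radius. Restrict the integral defining $X_k$ to the shell $N\le|\sigma|^2\le N+\sqrt N$. By the central limit theorem, the Gaussian measure of this shell is bounded away from $0$. We obtain $X_k\ge\hat X_k-C\sqrt N$. The recursion is monotone and commutes with adding constants, so $X_1\ge\hat X_1-C\sqrt N$.

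*Lower bound on $\mathbb E\hat X_1$.* Under the tilted law, the pairs $((x_k)_i,\sigma_i)$, $i\le N$, are i.i.d. Gaussian vectors whose law does not depend on $N$. The Gaussian integrals may be differentiated in $b$, and (3) gives
$$0=N\Gamma'(b)=\tfrac12\big(N-\mathbb E|\sigma|^2\big).$$
It follows that
$$\mathbb E|x_k|^2\le CN,\qquad \mathbb E|\hat\sigma-\sigma|^2\le\frac1N\,\mathbb E\big(|\sigma|^2-N\big)^2\le C .$$
By Jensen's inequality, for every $\ell\le k$,
$$\hat X_\ell-X_\ell=\frac1{\zeta_\ell}\log\mathbb E\big[e^{\zeta_\ell(\hat X_{\ell+1}-X_{\ell+1})}\mid\mathcal F_\ell\big]\ge\mathbb E\big[\hat X_{\ell+1}-X_{\ell+1}\mid\mathcal F_\ell\big].$$
Iterating, and then using $\mathbb E|\sigma|^2=N$ and the Cauchy–Schwarz inequality, we conclude that
$$\mathbb E[\hat X_1-X_1]\ge\mathbb E[\hat X_{k+1}-X_{k+1}]=\mathbb E[x_k\cdot(\hat\sigma-\sigma)]\ge-C\sqrt N.\qquad∎$$

## Appendix. Agreement with the cascade definition

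This appendix only matches our definition of $F_N$ with that of [M1]. The identity is standard [P3, Theorem 2.9].

Consider the rooted tree with leaves $\alpha\in\mathbb N^{k-1}$. Each vertex at depth $\ell-1$ carries an independent standard Gaussian copy of $z_\ell$. For $\ell<k$, its children are labelled by the points of an independent Poisson process of intensity $\zeta_\ell s^{-1-\zeta_\ell}ds$ on $(0,\infty)$. Let $W_\alpha$ be the product of the labels along the path to $\alpha$, and let $x_\alpha=\sum_\ell a_\ell z_\ell$ along that path. The definition in [M1] is (1) with $\iint\Phi_1$ replaced by the mean of
$$\log\sum_\alpha W_\alpha e^{\Phi_k(g,x_\alpha)}-\log\sum_\alpha W_\alpha .\tag{12}$$

Let $(s_n)$ be a Poisson process of intensity $\zeta s^{-1-\zeta}ds$, with $0<\zeta<1$. Let $A_n$ be i.i.d. positive variables, independent of it, with finite moment $\theta$ of order $\zeta$. Then $(s_nA_n)$ is a Poisson process with $\theta$ times that intensity. So $\sum_ns_nA_n$ has the law of $\theta^{1/\zeta}\sum_ns_n$. The sum $\sum_ns_n$ is a positive $\zeta$-stable variable. It has moments of all orders less than $\zeta$, and an integrable logarithm.

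Apply this from the leaves to the root, using $\zeta_\ell<\zeta_{\ell+1}$. By induction, given $(g,x_\ell)$, the weighted sum below a vertex at depth $\ell-1$ has the law of $e^{\Phi_\ell(g,x_\ell)}S_\ell$, where $S_\ell$ is the same sum with $\Phi_k$ replaced by $0$. At the root, this shows that (12) has mean $\iint\Phi_1(g,a_1z)\,\gamma(dg)\,\gamma(dz)$, as required.
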